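\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{quest}[lem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bd}{\mathcal B}
\DeclareMathOperator{\diam}{diam}

\title{Characterising Clique Convergence for Infinite Graphs of Local Girth
$\boldsymbol{\ge 6}$ and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The clique graph $kG$ is the intersection graph of the maximal complete subgraphs
of $G$, and $G$ is clique divergent if the iterates $k^nG$ are pairwise
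non-isomorphic. Limbach and Winter proved that a possibly infinite locally cyclic
graph of minimum degree at least six diverges exactly when its universal
triangular cover contains arbitrarily large triangular-shaped graphs.

We extend this characterisation to all locally finite graphs of local girth at
least six and local minimum degree at least two, which answers two of their
questions, and further to a class with unbounded clique number. For locally
cyclic graphs, we show that large triangular-shaped graphs force divergence
without any assumption on the degrees. Finally, we determine the orders of the
iterates of finite quotients of triangle buildings. They grow exponentially.
\end{abstract}

\section{Introduction}

A \textbf{clique} of a locally finite graph $G$ is an inclusion-maximal set of
pairwise adjacent vertices, and the \textbf{clique graph} $kG$ is the
intersection graph of the cliques. One calls $G$ \textbf{clique convergent} if
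two of the graphs $G,kG,k^2G,\ldots$ are isomorphic, and \textbf{clique
divergent} if there is no such repetition.

Much of what is known about this dichotomy concerns classes defined by their
open neighbourhoods. A graph is \textbf{locally cyclic} if every open
neighbourhood induces a cycle. Its \textbf{local girth} and \textbf{local minimum
degree} are the least girth and the least minimum degree of the graphs induced by
open neighbourhoods. Finite graphs of local girth at least seven converge
\cite{LNP02}, whereas finite 6-regular locally cyclic graphs diverge
\cite{LN99,LN00}. Baumeister and Limbach \cite{BL22} described the iterates of
simply connected locally cyclic graphs of minimum degree $\delta\ge6$ by means of
the \textbf{triangular-shaped graphs} $\Delta_m$, the triangles of side length $m$
in the 6-regular triangulation of the plane. Building on this, Limbach and Winter
\cite[Theorem~B]{LW24} showed that a finite or infinite locally cyclic graph with
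$\delta\ge6$ diverges if and only if its universal triangular cover $\tilde G$
contains $\Delta_m$ for every $m$.

They asked whether this extends to local girth at least six
\cite[Question~5.4]{LW24}. In \cite{LW25} they observed that infinite
triangle-free graphs with leaves can diverge, so that an additional hypothesis is
unavoidable. They proved convergence for local girth at least seven and local
minimum degree at least two, and asked whether, with six in place of seven,
convergence is at least invariant under triangular covers
\cite[Question~1.4]{LW25}.

In this article we answer both questions. We work with graphs whose universal
cover is \textbf{weakly bridged} (see Section~\ref{sec:wb}). This includes every
graph in which no open neighbourhood contains an induced cycle of length four or
five. Degrees and clique sizes may be unbounded.

Our first result replaces the description from \cite{BL22} by a metric one. An
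\textbf{$\boldsymbol n$-body} of $G$ is an inclusion-maximal vertex set of
diameter at most $n$. The \textbf{body graph} $\Bd_n(G)$ has the $n$-bodies as
vertices, and distinct $A,B$ are adjacent if $\diam(A\cup B)\le n+1$.

\begin{main}[Structure theorem]\label{thm:A}
If $G$ is weakly bridged, then for every $n\ge0$ there is an isomorphism
$k^nG\cong\Bd_n(G)$ that commutes with the automorphisms of $G$.
\end{main}

Let $\mu(G)$ be the supremum of all $m$ for which $\Delta_m$ embeds isometrically
into $\tilde G$. A graph is \textbf{clique-Helly} if every family of pairwise
intersecting cliques has a common vertex. We call $G$ \textbf{extendable} if for
every vertex $v$ and every (possibly empty) set $P$ of pairwise adjacent
neighbours of $v$, some neighbour of $v$ is neither in $P$ nor adjacent to a
vertex of $P$.

\begin{main}[General characterisation theorem]\label{thm:B}
Let $G$ be a connected locally finite graph whose universal triangular cover is
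weakly bridged, and let $\mu=\mu(G)$.
\begin{enumerate}
\item[(i)] If $\mu=\infty$, then $G$ is clique divergent and no $k^nG$ is
clique-Helly.
\item[(ii)] If $\mu<\infty$, then $k^\mu G$ is clique-Helly. If moreover $G$ is
extendable, then $k^\mu G\cong k^{\mu+2}G$.
\end{enumerate}
In particular, if $G$ is extendable, it is clique divergent if and only if
$\mu=\infty$.
\end{main}

For local girth at least six, every copy of $\Delta_m$ in $\tilde G$ is isometric,
and we can determine the exact step at which the Helly property appears.

\begin{cor}\label{cor:girth}
Let $G$ be a connected locally finite graph of local girth at least six. Then
$k^nG$ is clique-Helly if and only if $\tilde G$ has no subgraph isomorphic to
$\Delta_{n+2}$. If $G$ also has local minimum degree at least two, then $G$ is
clique divergent if and only if $\tilde G$ contains arbitrarily large
triangular-shaped subgraphs. In this class, clique convergence is therefore
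invariant under triangular covers.
\end{cor}

As in \cite{LW24}, we prove divergence of infinite graphs through an invariant
that is finite on each iterate but unbounded along the sequence. Ours is the size
of the largest isometric three-dimensional grid. It can be estimated without
knowing the iterates, and so it also applies below minimum degree six.

\begin{main}[Divergence without a degree bound]\label{thm:C}
A connected locally cyclic graph, with arbitrary degrees, is clique divergent if
its universal triangular cover contains arbitrarily large triangular-shaped
subgraphs. More generally, a connected locally finite graph $G$ is clique
divergent if $\mu(G)=\infty$ and some finite graph is not a minor of $\tilde G$.
\end{main}

The converse needs the degree bound. Every closed surface has a divergent locally
cyclic triangulation \cite{LNP06}. If the Euler characteristic is negative, the
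triangulation is not 6-regular, and its cover contains only bounded
triangular-shaped subgraphs.

Our last result concerns the speed of divergence. The orders of the iterates are
known to grow super-exponentially for the octahedron \cite{Esc73} and linearly or
polynomially in other examples \cite{LN99,LN00}. We are not aware of an earlier
example with exponential growth.

\begin{main}[Exponential growth]\label{thm:D}
Let $G$ be a finite connected graph with $v$ vertices and $t$ triangles in which
every open neighbourhood induces the incidence graph of a projective plane of
order $q\ge2$. Then
\[
|V(k^nG)|=t\cdot\frac{q^{3\lceil n/2\rceil}-1}{q^3-1}+
\begin{cases}v&\text{if $n$ is even,}\\0&\text{if $n$ is odd.}\end{cases}
\]
Such graphs exist for every prime power $q$.
\end{main}

For $q=2$ we have $t=7v$, and so $|V(k^{2j}G)|=8^j\,|V(G)|$.

\subsection{Structure of the Paper}

Section~\ref{sec:background} fixes notation and states the results that we use
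from the literature. Sections~\ref{sec:A} to~\ref{sec:D} prove
Theorems~\ref{thm:A} to~\ref{thm:D} in order, with Corollary~\ref{cor:girth} in
Section~\ref{sec:girth}. Section~\ref{sec:end} discusses what is not settled here.

\section{Notation and Background}\label{sec:background}

\subsection{Basic Notation}

Graphs are simple, connected, and locally finite, except that the graph induced
by an open neighbourhood $N(v)$, called the \textbf{link} of $v$, may be
disconnected. A vertex set is \textbf{complete} if its elements are pairwise
adjacent. We write $d$ for the graph distance, $B_r(v)$ for the ball of radius
$r$, and $N[U]$ for the set of vertices at distance at most one from $U$.
Diameters of vertex sets are measured in the ambient graph. The
\textbf{interval} $I(u,v)$ consists of the vertices on shortest $u$--$v$ paths.
A set is \textbf{convex} if it contains the interval between any two of its
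vertices. We put
\[
U^{(r)}:=\bigcap_{u\in U}B_r(u).
\]
Thus a non-empty set $A$ is an $n$-body if and only if $A=A^{(n)}$. Bodies are
finite, and every set of diameter at most $n$ lies in an $n$-body.

For $p\in\Z^3$ let $\Sigma p:=p_1+p_2+p_3$ and $\|p\|:=\max_i|p_i|$. The graph
$\Delta_m$ has vertex set $\{p\in\N_0^3\mid\Sigma p=m\}$, with $p,p'$ adjacent if
$\|p-p'\|=1$. Its graph distance is $\|p-p'\|$. A \textbf{line} of $\Delta_m$ is
the set of all vertices on which one coordinate takes a given value, and a
\textbf{segment} is a non-empty connected subset of a line.

\subsection{Weakly Bridged Graphs}\label{sec:wb}

A graph is \textbf{weakly bridged} if it has the following two properties (see
\cite[Theorem~3.1]{CO15} for equivalent definitions).
\begin{enumerate}
\item[(C)] All balls are convex.
\item[(T)] Two adjacent vertices at the same distance $r\ge1$ from a vertex $z$
have a common neighbour at distance $r-1$ from $z$.
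\end{enumerate}
In such a graph all sets $U^{(r)}$, and hence all bodies, are convex. We often use
that if $T$ is convex and $u\notin T$, then $N(u)\cap T$ is complete. In
particular, $N(u)\cap I(u,z)$ is complete for all $u,z$. Furthermore, (T) gives
\begin{equation}\label{eq:out}
w\in N(u)\setminus N\big[N(u)\cap I(u,z)\big]
\quad\Longrightarrow\quad d(w,z)=d(u,z)+1.
\end{equation}

\subsection{Triangular Covers and the Helly Property}\label{sec:covers}

A \textbf{triangular covering map} is a graph homomorphism that restricts to
isomorphisms between closed neighbourhoods. Every graph $G$ has a unique
\textbf{universal triangular cover} $\tilde G$, the triangular cover whose clique
complex is simply connected.

\begin{theo}[\cite{Che00}; see also \cite{JS06,CO15}]\label{thm:chepoi}
If no link of $G$ contains an induced cycle of length four or five, then
$\tilde G$ is weakly bridged.
\end{theo}

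\begin{theo}[\cite{LN00} and {\cite[Section~4.2]{LW24}}]\label{thm:covers}
Let $\Gamma$ be the deck transformation group of $\tilde G\to G$. For every $n$,
the induced map $k^n\tilde G\to k^nG$ is a triangular covering map, and
$k^nG\cong(k^n\tilde G)/\Gamma$. If $G$ is clique convergent, so is $\tilde G$.
\end{theo}

As noted in \cite{LW25}, a triangular cover $H'$ of $H$ is clique-Helly if and
only if $H$ is. Indeed, complete subgraphs of $kH$ lift to $kH'$ and common
vertices project. Conversely, if the images of pairwise intersecting cliques of
$H'$ share a vertex, then any two of its preimages in these cliques lie in a
common closed neighbourhood, and so they coincide.

\begin{theo}[\cite{Esc73}; for infinite graphs see {\cite[Section~3]{LW25}}]
\label{thm:esc}
If $H$ is clique-Helly, so is $kH$, and $k^2H$ is isomorphic to the subgraph of
$H$ induced by one vertex for each inclusion-maximal closed neighbourhood.
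\end{theo}

This subgraph is isometric, since each inner vertex $u$ of a path can be replaced
by a retained vertex $u'$ with $N[u]\subseteq N[u']$.

\section{Proof of Theorem A}\label{sec:A}

In this section $G$ is weakly bridged and $\Bd_n:=\Bd_n(G)$. Bodies are the graph
analogue of the diametrically complete sets of convex geometry. We begin with two
tools for choosing a neighbour that is close to many vertices at once.

\begin{lem}\label{lem:descent}
Let $T$ be convex, $u\in N[T]$, and $z\in T\setminus\{u\}$. Then $u$ has a
neighbour in $T\cap I(u,z)$.
\end{lem}

\begin{proof}
This is clear if $u\in T$. Otherwise, let $t\in T$ be a neighbour of $u$. Since
$u\notin I(t,z)$, we have $d(t,z)\le d(u,z)$. If the inequality is strict, take
$t$. If not, (T) provides a common neighbour of $t$ and $u$ that is closer to $z$,
and it lies in $I(t,z)\subseteq T$.
\end{proof}

\begin{lem}\label{lem:nested}
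Let $P$ be complete, and let $A\neq\emptyset$ have diameter at most $n$. If $P$
meets $B_n(a)$ for every $a\in A$, then $P$ meets $A^{(n)}$.
\end{lem}

\begin{proof}
It suffices to show that the sets $P_a:=P\cap B_n(a)$ form a chain. Suppose that
$t\in P_a\setminus P_b$ and $t'\in P_b\setminus P_a$. Then $d(t,a)=n$ and
$d(t',a)=n+1$, so $t\in I(t',a)$. But $t',a\in B_n(b)$ and $t\notin B_n(b)$,
contrary to (C).
\end{proof}

\begin{lem}\label{lem:width}
Let $A$ be an $n$-body.
\begin{enumerate}
\item[(i)] $A^{(n+1)}=N[A]$.
\item[(ii)] If $n\ge1$ and $B$ is adjacent to $A$ in $\Bd_n$, then
$A\cup B\subseteq N[A\cap B]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Clearly $N[A]\subseteq A^{(n+1)}$. Let $b\in A^{(n+1)}\setminus A$. There is an
$a_0\in A$ with $d(b,a_0)=n+1$, and $P:=N(b)\cap B_n(a_0)$ is complete. For each
$a\in A$, Lemma~\ref{lem:descent} with $T=B_n(a_0)$ gives a vertex of $P$ at
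distance $d(b,a)-1\le n$ from $a$. By Lemma~\ref{lem:nested}, $P$ meets
$A^{(n)}=A$.

(ii) By symmetry it suffices to consider $b\in B\setminus A$. By (i) we have
$B\subseteq N[A]$. The set $P:=N(b)\cap A$ is complete. Given $b'\in B$, choose
$a'\in A$ with $d(a',b')\le1\le n$. By Lemma~\ref{lem:descent} with $T=A$, the set
$P$ meets $I(b,a')$, which is contained in $B_n(b')$. By Lemma~\ref{lem:nested},
$P$ meets $B^{(n)}=B$.
\end{proof}

The next lemma produces smaller bodies inside larger ones.

\begin{lem}\label{lem:peel}
Let $n\ge0$, let $\emptyset\ne U\subseteq N[U^{(n+1)}]$, and let $v\in U^{(n+1)}$.
Then there is an $n$-body $A$ with $v\in A\subseteq U^{(n+1)}$ and
$U\subseteq N[A]$.
\end{lem}

\begin{proof}
The set $U^{(n+1)}$ is finite and convex. Let $T$ be minimal among the convex sets
with $v\in T\subseteq U^{(n+1)}$ and $U\subseteq N[T]$. For $z\in T$ put
$T_z:=T\cap B_n(z)$. This set is convex, and $U\subseteq N[T_z]$ by
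Lemma~\ref{lem:descent}, because $d(u,z)\le n+1$ for all $u\in U$. Minimality gives
$T_v=T$. Hence $v\in T_z$ for every $z\in T$, and minimality gives $T_z=T$. So
$\diam T\le n$. Every $n$-body $A\supseteq T$ satisfies $U\subseteq N[A]$, and
therefore $A\subseteq U^{(n+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For an $(n+1)$-body $S$, let $Q(S)$ be the set of $n$-bodies contained in $S$. We
show that $Q$ is an isomorphism $\Bd_{n+1}\to k\Bd_n$. As $Q$ commutes with the
automorphisms of $G$ and $\Bd_0\cong G$, the theorem follows by induction.

Lemma~\ref{lem:peel} with $U=S$ shows that $S$ is the union of the members of
$Q(S)$. Hence $Q$ is injective. The set $Q(S)$ is complete in $\Bd_n$. An $n$-body
that is equal or adjacent to each of its members lies in $S^{(n+1)}=S$, so $Q(S)$
is a clique. Conversely, the union of the members of any clique has diameter at
most $n+1$. The clique is thus contained in, and hence equal to, some $Q(S)$.

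Let $S\ne S'$ be $(n+1)$-bodies. If $A\in Q(S)\cap Q(S')$, then
$S\cup S'\subseteq A^{(n+1)}=N[A]$, which has diameter at most $n+2$. So $S$ and
$S'$ are adjacent. Conversely, let them be adjacent, and put $U:=S\cup S'$. Then
$U^{(n+1)}=S\cap S'$, and $U\subseteq N[U^{(n+1)}]$ by Lemma~\ref{lem:width}(ii).
Lemma~\ref{lem:peel} yields a member of $Q(S)\cap Q(S')$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

\subsection{New Bodies and Convergence}

In this subsection $G$ is again weakly bridged. An $m$-body is \textbf{old} if
$m\ge2$ and it equals $N[T]$ for some $(m-2)$-body $T$. Otherwise it is
\textbf{new}. We first show that the dynamics settles once there are no new
bodies, and then that new bodies require large triangular-shaped subgraphs.

\begin{lem}\label{lem:helly}
The graph $k^nG$ is clique-Helly if and only if all $(n+2)$-bodies are old.
\end{lem}

\begin{proof}
By the proof of Theorem~\ref{thm:A}, $\Bd_n$ is clique-Helly if and only if, for
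every $(n+2)$-body $S$, some $n$-body $T$ lies in all members of $Q(S)$. If
$S=N[T]$, then $T\subseteq S^{(n+1)}\subseteq A^{(n+1)}=A$ for all $A\in Q(S)$.
Conversely, if $T$ lies in all members of $Q(S)$, then their union $S$ lies in
$T^{(n+1)}=N[T]$. Since $\diam N[T]\le n+2$, we obtain $S=N[T]$.
\end{proof}

\begin{lem}\label{lem:embed}
If $G$ is extendable, then $T\mapsto N[T]$ is an isomorphism from $\Bd_n$ onto the
subgraph of $\Bd_{n+2}$ induced by the old bodies. It commutes with the
automorphisms of $G$.
\end{lem}

\begin{proof}
By extendability and \eqref{eq:out}, every vertex $u$ has, for every vertex $z$, a
neighbour at distance $d(u,z)+1$ from $z$. For finite $U\ne\emptyset$ this gives
\[
N[U]^{(r+1)}=U^{(r)}\qquad\text{and}\qquad\diam N[U]=\diam U+2.
\]
For an $n$-body $T$ we get $N[T]^{(n+2)}=T^{(n+1)}=N[T]$, so $N[T]$ is an
$(n+2)$-body. The map is injective because $N[T]^{(n+1)}=T$. The diameter formula
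with $U=T\cup T'$ shows that it preserves adjacency and non-adjacency.
\end{proof}

\begin{lem}\label{lem:excess}
Every vertex $z\notin I(a,b)$ has a neighbour $z'$ with $d(z',a)=d(z,a)-1$ and
$d(z',b)\le d(z,b)$. Consequently, for all $z$,
\begin{equation}\label{eq:excess}
d\big(z,I(a,b)\big)\le d(z,a)+d(z,b)-d(a,b).
\end{equation}
\end{lem}

\begin{proof}
Put $\alpha:=d(z,a)\ge1$ and $\beta:=d(z,b)$. Since $(\alpha-1)+\beta\ge d(a,b)$,
there is a vertex $p\in B_{\alpha-1}(a)\cap B_\beta(b)$. By
Lemma~\ref{lem:descent}, $z$ has a neighbour in $B_{\alpha-1}(a)\cap I(z,p)$, and
$I(z,p)\subseteq B_\beta(b)$. Inequality \eqref{eq:excess} follows by induction on
its right-hand side.
\end{proof}

The following is a variant of the known fact that metric triangles in bridged
graphs are equilateral and span flat triangles \cite{Che89,CLR}.

\begin{lem}\label{lem:flat}
Let $I(a,b)\cap I(a,c)=\{a\}$, let $m:=d(a,b)\ge1$, and let
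$\ell:=d(a,c)\ge d(b,c)$. Then every vertex $z$ satisfies
\begin{equation}\label{eq:sum}
d(z,a)+d(z,b)+d(z,c)\ge m+\ell,
\end{equation}
and every convex set containing $a,b,c$ contains an isometric copy of $\Delta_m$.
\end{lem}

\begin{proof}
By (C), $I(a,b)\subseteq B_\ell(c)$. If some $x\in I(a,b)$ lay in $B_{\ell-1}(c)$,
then Lemma~\ref{lem:descent} would give a neighbour of $a$ in
$B_{\ell-1}(c)\cap I(a,x)$, and hence in $I(a,c)\cap I(a,b)$. So all of $I(a,b)$
has distance exactly $\ell$ from $c$. Thus $\ell\le d(c,z)+d(z,I(a,b))$, and
\eqref{eq:sum} follows from \eqref{eq:excess}.

For $i=0,\ldots,m$ we construct a path $x_{i,0}\ldots x_{i,m-i}$ with
\begin{equation}\label{eq:rows}
d(x_{i,j},a)=i+j,\qquad d(x_{i,j},b)=m-j,\qquad d(x_{i,j},c)=\ell-i.
\end{equation}
For $i=0$ take a shortest $a$--$b$ path. For $i\ge1$ use (T) to choose a common
neighbour $x_{i,j}$ of $x_{i-1,j}$ and $x_{i-1,j+1}$ at distance $\ell-i$ from $c$.
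The first two distances are then at most the values in \eqref{eq:rows}, and
\eqref{eq:sum} forces equality. In particular, $x_{i,j}\ne x_{i,j+1}$. These two
vertices are adjacent, since both are neighbours of $x_{i-1,j+1}$ that are closer
to $c$.

The map $(m-i-j,j,i)\mapsto x_{i,j}$ is a homomorphism $\Delta_m\to G$. By
\eqref{eq:rows} and the triangle inequality, it does not decrease distances.
Finally, $x_{0,j}\in I(a,b)$ and $x_{i,j}\in I(x_{0,j},c)$.
\end{proof}

\begin{lem}\label{lem:new}
Let $S$ be a new $m$-body, $m\ge2$. Then $S$ contains an isometric copy of
$\Delta_{m-1}$. If $G$ contains no $K_4$, then $S$ contains an isometric copy of
$\Delta_m$.
\end{lem}

\begin{proof}
We use the following observation $(*)$: if $x,y,z\in S$ satisfy $d(x,y)=m$ and
$d(x,z)<m$, then $x$ has a neighbour in $B_{m-1}(y)\cap B_{m-1}(z)$. This is clear
for $z=x$. Otherwise $x\notin I(y,z)$, and Lemma~\ref{lem:excess} applies.

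If $S\subseteq N[S^{(m-1)}]$, then Lemma~\ref{lem:peel} gives an $(m-2)$-body $T$
with $S\subseteq N[T]$, and $S=N[T]$ is old. So there is an
$a\in S\setminus N[S^{(m-1)}]$. Choose $b\in S$ with $d(a,b)=m$, and consider the
complete set $P:=N(a)\cap I(a,b)\subseteq S$. The sets $P_s:=P\cap B_{m-1}(s)$,
$s\in S$, have empty intersection. This leaves two cases.

\underline{Case 1:} $P_c=\emptyset$ for some $c\in S$. Then $d(a,c)=m$ by $(*)$, and
$I(a,b)\cap I(a,c)=\{a\}$. By Lemma~\ref{lem:flat}, $S$ contains an isometric
$\Delta_m$.

\underline{Case 2:} there are $s,s'\in S$ and vertices $t\in P_s\setminus P_{s'}$,
$t'\in P_{s'}\setminus P_s$. Then $d(t,s)=d(t',s')=m-1$ and $d(t,s')=d(t',s)=m$.
Consider the complete sets
\[
R:=N(t)\cap B_{m-1}(s')\ni t'\qquad\text{and}\qquad
R':=N(t')\cap B_{m-1}(s)\ni t.
\]
No vertex of $R$ has distance $m-2$ from $s$, because $d(t',s)=m$. Hence
$I(t,s)\cap I(t,s')=\{t\}$, and Lemma~\ref{lem:flat} applied to $(t,s,s')$ gives an
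isometric $\Delta_{m-1}$ in $S$.

Suppose now that $G$ contains no $K_4$. By $(*)$ applied to $(t',s,s')$, there is a
vertex $w\in R'\cap B_{m-1}(s')$. It is distinct from $t$ and hence adjacent to $t$,
so $w\in R$ as well. By (T), the vertices $t,t'$ have a common neighbour
$a'\in I(a,b)$ at distance $m-2$ from $b$. Choose
$p\in\{a,a'\}\setminus\{w\}\subseteq S$. The vertices $p$ and $w$ are not adjacent,
since they would form a $K_4$ with $t,t'$. Thus $p\notin R\cup R'$, that is,
$d(p,s)=d(p,s')=m$. A neighbour of $p$ in $I(p,s)\cap I(p,s')$ would be distinct
from and adjacent to both $t$ and $t'$, again giving a $K_4$. So
Lemma~\ref{lem:flat} applies to $(p,s,s')$ and gives an isometric $\Delta_m$ in $S$.
\end{proof}

\subsection{Cubes and Divergence}

Let $\Box_r$ be the graph on $\{0,\ldots,r\}^3$ in which $\alpha,\beta$ are adjacent
if $\|\alpha-\beta\|=1$. Its graph distance is $\|\alpha-\beta\|$. Our invariant is
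\[
D(H):=\sup\{r\mid\Box_r\text{ embeds isometrically into }H\}.
\]
The \textbf{support} of a vertex $v$ of $G$ is $\{v\}$, and the support of a vertex
of $k^{n+1}G$ is the union of the supports of its elements. If $u$ and $w$ lie in
the supports of $x,y\in V(k^nG)$, respectively, then
\begin{equation}\label{eq:support}
|d_G(u,w)-d_{k^nG}(x,y)|\le n
\end{equation}
(compare \cite{Piz04}). For $n=1$, one inequality follows by extending the edges of
a path to cliques, and the other by picking a vertex in each intersection of
consecutive cliques of a path. The general case follows by induction.

\begin{lem}\label{lem:upper}
If $G$ is weakly bridged, then $D(k^nG)\le10n+1$.
\end{lem}

\begin{proof}
Let $\Box_{2r}$ be isometrically embedded into $k^nG$. Choose $a,b,u,u'$ in the
supports of $(0,r,0)$, $(2r,r,0)$, $(r,0,0)$, and $(r,2r,0)$. By \eqref{eq:support},
$d(a,b)$ and $d(u,u')$ are at least $2r-n$, and the other four distances are at
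most $r+n$. By \eqref{eq:excess}, $a$ is within distance $3n$ of $I(u,u')$. By (C),
$I(u,u')\subseteq B_{r+n}(b)$. Hence $2r-n\le d(a,b)\le r+4n$, and so $r\le5n$.
\end{proof}

The lower bound holds for all graphs. Its proof is modelled on the iterates of
6-regular triangulations \cite{LN99,BL22}.

\begin{lem}\label{lem:lower}
If any graph $G$ contains an isometric copy of $\Delta_{2n}$, then
$D(k^nG)\ge\lfloor n/3\rfloor$.
\end{lem}

\begin{proof}
For $0\le j\le n$ let
$\Lambda_j:=\{\alpha\in\N_0^3\mid 2n-2j\le\Sigma\alpha\le2n-j\}$. We identify
$\Lambda_0$ with the given copy. We construct maps
$\phi_j\colon\Lambda_j\to V(k^jG)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\|\alpha-\beta\|\le1$, then $\phi_j(\alpha)$ and $\phi_j(\beta)$ are
equal or adjacent.
\item[(b)] For each $i\in\{1,2,3\}$, the support of $\phi_j(\alpha)$ contains
vertices $p,p'\in\Lambda_0$ with $p_i=\alpha_i$ and $p'_i=\alpha_i+j$.
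\end{enumerate}
Let $\phi_0$ be the inclusion. For $\alpha\in\Lambda_{j+1}$ put
$L(\alpha):=\Lambda_j\cap(\alpha+\{0,1\}^3)$. For at least one $e\in\{1,2\}$, this
set contains $\alpha+\varepsilon$ for all $\varepsilon\in\{0,1\}^3$ with
$\Sigma\varepsilon=e$. In particular, the $i$-th coordinate takes both values
$\alpha_i$ and $\alpha_i+1$ on $L(\alpha)$. By (a), $\phi_j(L(\alpha))$ is complete.
Let $\phi_{j+1}(\alpha)$ be any clique containing it. Then (b) holds for $j+1$.

For (a), let $\alpha,\beta\in\Lambda_{j+1}$ with $\|\alpha-\beta\|\le1$. We may
assume that $\alpha$ exceeds $\beta$ in at most one coordinate. With coordinatewise
maximum and minimum,
\[
\Sigma\max(\alpha,\beta)\le\Sigma\beta+1\le2n-j,\qquad
\Sigma\big(\min(\alpha,\beta)+(1,1,1)\big)\ge\Sigma\alpha+2\ge2n-2j.
\]
So some $\gamma\in\Lambda_j$ satisfies
$\max(\alpha,\beta)\le\gamma\le\min(\alpha,\beta)+(1,1,1)$. Then
$\gamma\in L(\alpha)\cap L(\beta)$, and the two cliques intersect.

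By (b), the supports of $\phi_n(\alpha)$ and $\phi_n(\beta)$ contain vertices at
distance at least $\|\alpha-\beta\|+n$ from each other. By \eqref{eq:support},
$d(\phi_n(\alpha),\phi_n(\beta))\ge\|\alpha-\beta\|$. Together with (a), this shows
that $\phi_n$ is isometric on
$\{0,\ldots,\lfloor n/3\rfloor\}^3\subseteq\Lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) By Lemmas~\ref{lem:upper} and~\ref{lem:lower},
$\lfloor n/3\rfloor\le D(k^n\tilde G)\le10n+1$ for all $n$. The invariant takes
infinitely many values, so $\tilde G$ diverges, and $G$ diverges by
Theorem~\ref{thm:covers}. If $k^nG$ were clique-Helly, then so would be
$k^n\tilde G$. Theorem~\ref{thm:esc} would then give
$D(k^{n+2j}\tilde G)\le D(k^n\tilde G)$ for all $j$, a contradiction.

(ii) By Lemma~\ref{lem:new}, all $(\mu+2)$-bodies of $\tilde G$ are old. By
Lemma~\ref{lem:helly}, $k^\mu\tilde G$ is clique-Helly, and hence so is $k^\mu G$.
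If $G$ is extendable, so is $\tilde G$. Lemma~\ref{lem:embed} and
Theorem~\ref{thm:A} then give an isomorphism $k^\mu\tilde G\cong k^{\mu+2}\tilde G$
that commutes with the deck transformations. By Theorem~\ref{thm:covers},
$k^\mu G\cong k^{\mu+2}G$.
\end{proof}

\subsection{Local Girth at Least Six}\label{sec:girth}

An \textbf{immersion} is a graph homomorphism that is injective on every closed
neighbourhood.

\begin{lem}\label{lem:immersion}
Let $G$ be weakly bridged and of local girth at least six. Then every immersion
$\phi\colon\Delta_m\to G$ is an isometric embedding with convex image.
\end{lem}

\begin{proof}
Links in $\Delta_m$ are connected and have diameter at most three. So $\phi$ embeds
them isometrically into the links of $G$, since a shortcut would create a cycle of
length at most five.

Fix a vertex $z$ of $\Delta_m$. For $w\ne z$ let $P(w):=N(w)\cap I(w,z)$ in
$\Delta_m$, and let $P'(w):=N(\phi w)\cap I(\phi w,\phi z)$ in $G$. The set $P(w)$
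has one element if $w$ and $z$ lie on a line, and two elements otherwise. The set
$P'(w)$ is complete and has at most two elements, because $G$ contains no $K_4$.
It suffices to show that $d(\phi w,\phi z)=d(w,z)$ and $P'(w)=\phi(P(w))$. We use
induction on $d(w,z)$, the case of distance one being clear.

Let $d(w,z)\ge2$ and $x\in P(w)$. Since $w\notin N[P(x)]$, the first paragraph gives
$\phi w\notin N[P'(x)]$. By \eqref{eq:out}, $d(\phi w,\phi z)=d(w,z)$. Hence
$\phi(P(w))\subseteq P'(w)$, with equality if $|P(w)|=2$. Otherwise $P(x)=\{p\}$,
where $p,x,w$ are consecutive on a line, so that $p$ and $w$ have distance three in
the link of $x$. A second vertex $y\in P'(w)$ would be adjacent to $\phi x$, and by
(T) also to $\phi p$. Then $\phi p$ and $\phi w$ would have distance at most two in
the link of $\phi x$, a contradiction.
\end{proof}

\begin{lem}\label{lem:newiff}
Let $G$ be as in Lemma~\ref{lem:immersion}, and let $m\ge2$. An $m$-body is new if
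and only if it contains a copy of $\Delta_m$.
\end{lem}

\begin{proof}
One direction is Lemma~\ref{lem:new}. Suppose that an old body $N[T]$ contains a
copy of $\Delta_m$ with corners $a,b,c$. A vertex of $T\cap N[a]$ is within distance
$m-1$ of $b$ and $c$, so it is a neighbour of $a$ in $I(a,b)\cap I(a,c)$. But by
Lemma~\ref{lem:immersion}, these intervals are two sides of the copy and meet only
in $a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
By Theorem~\ref{thm:chepoi}, $\tilde G$ is weakly bridged. Every copy of
$\Delta_{n+2}$ lies in some $(n+2)$-body, so the first claim follows from
Lemmas~\ref{lem:helly} and~\ref{lem:newiff}.

Now let the local minimum degree be at least two. Every complete set in a link
lies in an edge $xy$ of that link, which extends to a path $xyzw$ in the link. By
the girth condition, $w$ is adjacent to neither $x$ nor $y$. So $G$ is extendable,
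and the second claim follows from Theorem~\ref{thm:B} and
Lemma~\ref{lem:immersion}. The last claim holds because a graph and its triangular
covers have the same links and the same universal cover.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

Lemma~\ref{lem:lower} needs no hypothesis on the graph, so we only have to replace
Lemma~\ref{lem:upper}. We use the idea of fat minors from coarse graph theory
\cite{GP}.

\begin{lem}\label{lem:minor}
If $G$ has no $K_{s,s}$ minor, where $s\ge2$, then $D(k^nG)<(s-1)(3n+3)$.
\end{lem}

\begin{proof}
Put $L:=3n+3$ and $r:=(s-1)L$, and suppose that $\Box_r$ embeds isometrically into
$k^nG$. Choose a vertex $\psi(\alpha)$ in the support of each of its vertices
$\alpha$. For a path $X$ in $\Box_r$, join the $\psi$-images of consecutive vertices
by shortest paths in $G$, and let $X'$ be the resulting connected set. By
\eqref{eq:support}, each vertex of $X'$ is within distance $n+1$ of $\psi(X)$. If
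two paths $X,Y$ have distance at least $L$, then $d(\psi(X),\psi(Y))\ge2n+3$, and so
$X'\cap Y'=\emptyset$.

For $0\le i,j<s$ consider the paths
\begin{gather*}
X_i:=\{(x,iL,0)\mid0\le x\le r\},\qquad Y_j:=\{(jL,y,L)\mid0\le y\le r\},\\
Z_{ij}:=\{(jL,iL,z)\mid0\le z\le L\}.
\end{gather*}
The path $Z_{ij}$ meets $X_i$ and $Y_j$. All other pairs of these paths have
distance at least $L$. Hence the sets $X_i'$ and $Y_j'$, joined by paths inside the
sets $Z'_{ij}$, form a $K_{s,s}$ minor of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We begin with the general statement. Every finite graph is a minor of some
$K_{s,s}$. So $D(k^n\tilde G)$ is finite for each $n$ by Lemma~\ref{lem:minor}, and
unbounded by Lemma~\ref{lem:lower}. Thus $\tilde G$ diverges, and so does $G$ by
Theorem~\ref{thm:covers}.

Now let $G$ be locally cyclic. The triangles of $\tilde G$ form a simply connected
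surface, so $\tilde G$ is planar and has no $K_{3,3}$ minor. It remains to find an
isometric $\Delta_m$ in a given copy of $\Delta_{4m}$. A vertex of the copy with
three positive coordinates has a 6-cycle of the copy in its link. As the link is a
cycle, all edges at this vertex belong to the copy. Hence every path of length at
most $m$ that starts in $\{p\mid p_1,p_2,p_3\ge m\}$ stays in the copy. This set is
therefore an isometric $\Delta_m$, and $\mu(G)=\infty$.
\end{proof}

\section{Proof of Theorem D}\label{sec:D}

\subsection{Cores}

In this subsection $G$ is weakly bridged and of local girth at least six, and
$m\ge2$. If an edge lies in more than two triangles, a new $m$-body can contain
several copies of $\Delta_m$. To describe which ones, let $M_m$ be the subgraph of
$\Delta_m$ induced by the vertices with all coordinates at most $\lceil m/2\rceil$.
The \textbf{core} of an embedding $\Delta_m\to G$ is its restriction to $M_m$,
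considered up to permutation of the coordinates. We refer to these as
\textbf{$\boldsymbol m$-cores}.

Fix an embedded copy $\Delta$ of $\Delta_m$ and identify its vertices with their
coordinates. Its corners $a_1,a_2,a_3$ satisfy $d(p,a_i)=m-p_i$ for $p\in\Delta$.
For a vertex $u$ of $G$, put
\[
r:=d(u,\Delta),\qquad\pi:=\Delta\cap B_r(u),\qquad
l_i:=\min_{p\in\pi}p_i,\qquad h_i:=\max_{p\in\pi}p_i.
\]
For a second vertex $u'$ we use primed letters.

\begin{lem}\label{lem:proj}
The set $\pi$ is a segment, and $d(u,p)=r+d(\pi,p)$ for all $p\in\Delta$. In
particular, $d(u,a_i)=r+m-h_i$. Moreover,
\[
d(\pi,\pi')\le g:=\max_i\max\{0,\ l_i-h_i',\ l_i'-h_i\}.
\]
\end{lem}

\begin{proof}
The set $\pi$ is convex by Lemma~\ref{lem:immersion}. Suppose that it contains a
triangle $xyz$. By (T), the edges $xy$ and $yz$ have common neighbours $w$ and $w'$
in $B_{r-1}(u)$, and these are equal or adjacent. Then $x,w,w',z$ span a cycle of
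length at most four in the link of $y$, which is impossible. So $\pi$ is a convex
subset of $\Delta_m$ without triangles, and hence a segment.

For $p\in\Delta\setminus\pi$, apply Lemma~\ref{lem:descent} to the ball of radius
$d(u,p)-1$ around $u$ and a vertex of $\pi$. It gives a neighbour of $p$ in $\Delta$
that is closer to $u$. The distance formula follows by induction.

Put $\alpha_i:=l_i-h_i'\le g$ and $\beta_i:=h_i-l_i'\ge-g$. The differences between
vertices of $\pi$ and of $\pi'$ form the possibly degenerate parallelogram
$\{x\in\Z^3\mid\Sigma x=0,\ \alpha\le x\le\beta\}$, in which each of the six bounds
is attained. Therefore $\Sigma\alpha\le0$ and
$\alpha_1+\alpha_2\le-\beta_3\le g$, and likewise for the other pairs of indices.
It follows that $\sum_i\max(\alpha_i,-g)\le0$. Symmetrically,
$\sum_i\min(\beta_i,g)\ge0$. Hence the parallelogram contains a point $x$ with
$\|x\|\le g$.
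\end{proof}

\begin{prop}\label{prop:cores}
Every copy of $\Delta_m$ lies in exactly one $m$-body, and two copies lie in the
same $m$-body if and only if they have the same core. Hence the new $m$-bodies
correspond bijectively to the $m$-cores.
\end{prop}

\begin{proof}
\underline{Uniqueness:} Every $m$-body containing $\Delta$ lies in
$S:=\{a_1,a_2,a_3\}^{(m)}$, so it suffices to show $\diam S\le m$. By
Lemma~\ref{lem:proj}, $u\in S$ if and only if $r\le h_i$ for all $i$. Since
$l_i+h_j\le m$ for $i\ne j$, this implies $r+l_i\le m$ for all $i$. Taking for $i$ a
coordinate that is constant on $\pi$, we also get $r\le m/2$.

Let $u,u'\in S$. Then $d(u,u')\le r+r'+g$. If $g=0$, this is at most $m$. Otherwise
we may assume $g=l_i-h_i'$, and then
\begin{equation}\label{eq:diam}
d(u,u')\le(r+l_i)+(r'-h_i')\le m.
\end{equation}

\underline{Pairs at distance $m$:} Call $u\in S$ an \textbf{$\boldsymbol i$-apex} if
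$r+l_i=m$. In this case $h_j\ge m-l_i$ for both $j\ne i$, so $\pi$ is the whole line
$p_i=m-r$. In particular, $i$ is determined by $u$. Since
$m-r\ge\lceil m/2\rceil$, Lemma~\ref{lem:proj} gives
\begin{equation}\label{eq:apex}
d(u,p)=m-p_i\qquad\text{for all $p\in\Delta$ with }p_i\le\lceil m/2\rceil.
\end{equation}
We claim $(**)$: if $u,u'\in S$ have distance $m$, then after possibly exchanging
them, $u$ is an $i$-apex and $r'=h_i'$. For $g>0$ this follows from
\eqref{eq:diam}. For $g=0$ we have $r=r'=m/2$. Then the constant coordinates of
$\pi$ and $\pi'$ equal $m/2$, both vertices are apices, and $h'_1=h'_2=h'_3=m/2$.

\underline{Same body implies same core:} Let $\Delta'\subseteq S$ be a copy of
$\Delta_m$ with corners $u_1,u_2,u_3$. By $(**)$, at least two corners are apices.
Suppose that two corners $u,u'$ are $i$-apices for the same $i$. By $(**)$ we may
assume $r'=h_i'=m-r'$. By \eqref{eq:apex}, all $m/2+1\ge2$ vertices of $\pi'$ are
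then at distance $m/2$ from both $u$ and $u'$. This is impossible, since $I(u,u')$
is a side of $\Delta'$.

So we may assume that $u_1$ is a 1-apex and $u_2$ is a 2-apex. Suppose that
$u':=u_3$ is not an apex. Then $(**)$ gives $h_1'=h_2'=r'\le m/2$. Choose
$p\in\pi'$ with $p_3=l_3'$. By Lemma~\ref{lem:immersion}, inequality \eqref{eq:sum}
applies to $u_1,u_2,u_3$. With \eqref{eq:apex} it yields
\[
2m\le(m-p_1)+(m-p_2)+r'=m+l_3'+r'.
\]
So $u_3$ is an apex after all, necessarily a 3-apex.

Every $p\in M_m\subseteq\Delta$ now satisfies $d(p,u_i)=m-p_i$ for $i=1,2,3$. Let
$\rho:=d(p,\Delta')$, and let $\lambda\le2\rho$ be the length of the segment
$\Delta'\cap B_\rho(p)$. The three coordinate maxima on this segment add up to
$m+\lambda$. Lemma~\ref{lem:proj} applied to $\Delta'$ gives
\[
2m=\sum_id(p,u_i)=3\rho+2m-\lambda\ge2m+\rho.
\]
Hence $p$ lies in $\Delta'$, and it has the same coordinates there as in $\Delta$.

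\underline{Same core implies same body:} Let $\Delta'$ agree with $\Delta$ on $M_m$,
and let $u_1,u_2,u_3$ be its corners. For all $i,j$, including $i=j$, there is a
$p\in M_m$ with $p_i+p_j\ge m$. Then $d(u_i,a_j)\le(m-p_i)+(m-p_j)\le m$. So the
corners of $\Delta'$ lie in $S$, and $\Delta'\subseteq S$ by convexity.

The last claim of the proposition follows from Lemma~\ref{lem:newiff}.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The links of $G$ are $(q+1)$-regular of girth six, and each path of length four in
a link lies in exactly one 6-cycle of that link. Thus $\tilde G$ is weakly bridged
and extendable. Let $\Gamma$ be the deck transformation group, and let $\nu_m$ be
the number of $\Gamma$-orbits of new $m$-bodies of $\tilde G$. By
Theorem~\ref{thm:A}, Theorem~\ref{thm:covers}, and Lemma~\ref{lem:embed},
\[
|V(k^nG)|=\nu_n+\nu_{n-2}+\nu_{n-4}+\cdots.
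\]
Clearly $\nu_0=v$ and $\nu_1=t$. The formula follows once we show
$\nu_m=tq^{3(\lceil m/2\rceil-1)}$ for $m\ge2$.

\underline{Immersions of $\Delta_i$:} By the girth condition, a homomorphism from
$\Delta_i$ or $M_m$ to $\tilde G$ is an immersion if and only if it maps any two
triangles with a common edge to distinct triangles. We claim that for $i\ge1$, an
immersion of $\Delta_i$ extends across a given side to exactly $q^3$ immersions of
$\Delta_{i+1}$.

Let $x_0\ldots x_i$ be the image of that side, and let $z_j$ be the third vertex of
the existing triangle on $x_{j-1}x_j$. We have to choose a new row
$y_0\ldots y_{i+1}$ in which $x_j$ is adjacent to $y_j$ and $y_{j+1}$. There are $q$
choices for $y_1\ne z_1$. For $j=1,\ldots,i-1$ in turn, $y_{j+1}$ must be the unique
vertex that completes the path $y_jx_{j-1}z_jz_{j+1}x_{j+1}$ to a 6-cycle in the link
of $x_j$. Finally, there are $q$ choices for each of $y_0$ and $y_{i+1}$. All these
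choices give immersions, which proves the claim. Hence there are $6tq^{3(i-1)}$
orbits of immersions of $\Delta_i$.

\underline{Immersions of $M_m$:} We have $M_{2j}\cong\Delta_j$. For $j\ge1$, the
graph $M_{2j+1}$ is $\Delta_{j+2}$ without its three corners, and each corner can be
added to an immersion in $q$ ways. For both parities there are thus
$6tq^{3(\lceil m/2\rceil-1)}$ orbits of immersions of $M_m$. By repeatedly adding
rows, each of them extends to a triangle large enough to contain $\Delta_m$. So each
of them represents an $m$-core, by Lemma~\ref{lem:immersion}.

\underline{Passing to cores:} Each core is represented by six immersions, and we
have to check that they lie in different orbits. A deck transformation
$\gamma\ne1$ maps no vertex into its own closed neighbourhood. This property passes
to the clique graph, because $x\in Q\cap\gamma Q$ would put $x$ and $\gamma^{-1}x$
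into the same clique. So $\Gamma$ acts freely on the $m$-bodies, and by
Proposition~\ref{prop:cores} on the $m$-cores. This gives the claimed value of
$\nu_m$.

\underline{Existence:} For a prime power $q$, the links of the Bruhat--Tits building
of $\mathrm{PGL}_3(\mathbb F_q((X)))$ are incidence graphs of the projective plane
over $\mathbb F_q$. By \cite{CMSZ}, a finitely generated subgroup acts simply
transitively on the vertices. Being linear, this subgroup is residually finite by
Malcev's theorem. It thus has a normal subgroup of finite index whose non-trivial
elements move every vertex by at least four. The quotient of the 1-skeleton of the
building by this normal subgroup is finite and has the same links.
\end{proof}

\section{Conclusion and Further Questions}\label{sec:end}

Large triangular-shaped subgraphs of the universal cover govern the clique dynamics
well beyond surfaces. They make the iterates thicken into a third dimension
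(Lemma~\ref{lem:lower}), and this proves divergence as long as the graph was not
already three-dimensional. Some such restriction is needed. The graph on $\Z^3$ with
adjacency $\|\alpha-\beta\|=1$ contains every $\Delta_m$ isometrically and is
isomorphic to its clique graph.

We have not obtained a characterisation for all locally cyclic graphs. For minimum
degree four or five, Theorem~\ref{thm:C} is only a sufficient condition for
divergence. In particular, it says nothing about triangulated spheres or discs (see
\cite[Conjectures~5.1 and~5.3]{LW24}). A positive answer to the following question
would strengthen it.

\begin{quest}
Is the universal triangular cover of every clique convergent locally cyclic graph,
finite or infinite, Gromov hyperbolic?
\end{quest}

Without extendability, Theorem~\ref{thm:B}(ii) and Theorem~\ref{thm:esc} reduce the
dynamics to the repeated removal of dominated vertices. This process terminates for
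finite graphs. For infinite graphs it can have any period or diverge \cite{LW25}, so
the hypothesis cannot simply be dropped. It might, however, be weakened.

\begin{quest}
Let $\tilde G$ be weakly bridged and $\mu(G)<\infty$. Is $G$ clique convergent if
there are no two distinct vertices $u,w$ with $N[u]\subseteq N[w]$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BL22}
M.~Baumeister and A.~M. Limbach.
Clique dynamics of locally cyclic graphs with $\delta\ge6$.
\textit{Discrete Math.}, 345(7):112873, 2022.

\bibitem{CMSZ}
D.~I. Cartwright, A.~M. Mantero, T.~Steger, and A.~Zappa.
Groups acting simply transitively on the vertices of a building of type
$\tilde A_2$,~I.
\textit{Geom. Dedicata}, 47:143--166, 1993.

\bibitem{Che89}
V.~Chepoi.
Classification of graphs by means of metric triangles.
\textit{Metody Diskret. Analiz.}, 49:75--93, 1989.

\bibitem{Che00}
V.~Chepoi.
Graphs of some CAT(0) complexes.
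\textit{Adv. in Appl. Math.}, 24:125--179, 2000.

\bibitem{CLR}
V.~Chepoi, A.~Labourel, and S.~Ratel.
Distance labeling schemes for $K_4$-free bridged graphs.
arXiv:2007.14192.

\bibitem{CO15}
V.~Chepoi and D.~Osajda.
Dismantlability of weakly systolic complexes and applications.
\textit{Trans. Amer. Math. Soc.}, 367:1247--1272, 2015.

\bibitem{Esc73}
F.~Escalante.
\"Uber iterierte Clique-Graphen.
\textit{Abh. Math. Sem. Univ. Hamburg}, 39:58--68, 1973.

\bibitem{GP}
A.~Georgakopoulos and P.~Papasoglu.
Graph minors and metric spaces.
arXiv:2305.07456.

\bibitem{JS06}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski.
Simplicial nonpositive curvature.
\textit{Publ. Math. IH\'ES}, 104:1--85, 2006.

\bibitem{LN99}
F.~Larri\'on and V.~Neumann-Lara.
Clique divergent graphs with unbounded sequence of diameters.
\textit{Discrete Math.}, 197/198:491--501, 1999.

\bibitem{LN00}
F.~Larri\'on and V.~Neumann-Lara.
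Locally $C_6$ graphs are clique divergent.
\textit{Discrete Math.}, 215:159--170, 2000.

\bibitem{LNP02}
F.~Larri\'on, V.~Neumann-Lara, and M.~A. Piza\~na.
Whitney triangulations, local girth and iterated clique graphs.
\textit{Discrete Math.}, 258:123--135, 2002.

\bibitem{LNP06}
F.~Larri\'on, V.~Neumann-Lara, and M.~A. Piza\~na.
Graph relations, clique divergence and surface triangulations.
\textit{J. Graph Theory}, 51:110--122, 2006.

\bibitem{LW24}
A.~M. Limbach and M.~Winter.
Characterising clique convergence for locally cyclic graphs of minimum degree
$\delta\ge6$.
\textit{Discrete Math.}, 347(11):114144, 2024. Numbering as in arXiv:2305.00503.

\bibitem{LW25}
A.~M. Limbach and M.~Winter.
When do graph covers preserve the clique dynamics of infinite graphs?
arXiv:2503.22893.

\bibitem{Piz04}
M.~A. Piza\~na.
Distances and diameters on iterated clique graphs.
\textit{Discrete Appl. Math.}, 141:255--261, 2004.

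\end{thebibliography}
\end{document}
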